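\documentclass[letterpaper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\mathchardef\mhyphen="2D
\newcommand{\kk}{\Bbbk}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\gr}{\operatorname{gr}\mhyphen}
\newcommand{\qgr}{\operatorname{qgr}\mhyphen}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\TTT}{\mathsf{T}}
\newcommand{\s}[1]{\langle #1 \rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title{A short proof of Won's equivalences for generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

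\begin{abstract}
Let $A(f)$ be the generalized Weyl algebra of a quadratic polynomial $f \in \kk[z]$. Won proved that the category of finitely generated graded $A(f)$-modules, modulo the finite-dimensional ones, is equivalent to the graded module category of an explicit commutative ring. We give a short proof that handles multiple, congruent, and non-congruent roots at once and applies to $f$ of any degree. The projective modules that implement the equivalence are given by one formula, and their properties follow from divisibility in $\kk[z]$.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $\kk$ of characteristic zero. Algebras, categories, and functors are understood to be linear over $\kk$.

For a noetherian $\ZZ$-graded algebra $A$, write $\gr A$ for the category of finitely generated graded right $A$-modules and $\qgr A$ for its quotient by the finite-dimensional modules. Following Artin and Zhang \cite{AZ}, one thinks of $\qgr A$ as a noncommutative projective scheme. Sierra \cite{sierra} determined the autoequivalences of $\gr A_1$, where $A_1$ is the first Weyl algebra, and Smith \cite{smith} then found a commutative graded ring with the same graded module category. His ring is graded by $\ZZ_\fin$. Here, for a set $\Lambda$, we let $\Lambda_\fin$ be the group of finite subsets of $\Lambda$ under symmetric difference $\oplus$.

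Won extended Smith's theorem to the generalized Weyl algebras $A(f)$ with $f$ quadratic. (We recall their definition in section~\ref{prelims}.) The relevant commutative rings are
\[
B = \frac{\kk[z][b_n \mid n \in \ZZ]}{\left(b_n^2 = (z+n)^2 \mid n \in \ZZ\right)}
\quad\text{and}\quad
D = \frac{\kk[c_n,d_n \mid n \in \ZZ]}{\left(c_n^2 - n = c_m^2 - m,\ c_n^2 = d_n^2 - \alpha \mid m,n \in \ZZ\right)},
\]
where $\deg z = \emptyset$, $\deg b_n = \{n\}$, $\deg c_n = (\{n\},\emptyset)$, and $\deg d_n = (\emptyset,\{n\})$.

\begin{theorem}[Won, {\cite[Theorems 4.2, 4.10, 4.19 and Corollary 4.20]{won}}]\label{wonthm}
Let $f = z(z+\alpha)$.
\begin{enumerate}
\item If $\alpha = 0$, then $\gr A(f) \equiv \gr(B,\ZZ_\fin)$.
\item If $\alpha \in \kk\setminus\ZZ$, then $\gr A(f) \equiv \gr(D,\ZZ_\fin\times\ZZ_\fin)$.
\item If $\alpha$ is a positive integer, then $\qgr A(f) \equiv \gr(B,\ZZ_\fin) \equiv \gr A(z^2)$.
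\end{enumerate}
\end{theorem}

Our aim is a simpler proof of this theorem. It is easiest to treat all polynomials together. Let $f = (z+\alpha_1)\cdots(z+\alpha_d)$ with $d \geq 1$. For $\lambda \in \kk$, let $m_\lambda$ be the number of indices $i$ with $\lambda - \alpha_i \in \ZZ$, and let $\Lambda = \{\lambda \in \kk \mid m_\lambda > 0\}$. Define the commutative $\Lambda_\fin$-graded ring
\[
C(f) = \frac{\kk[z][b_\lambda \mid \lambda \in \Lambda]}{\left(b_\lambda^2 = (z+\lambda)^{m_\lambda} \mid \lambda \in \Lambda\right)},
\qquad \deg z = \emptyset, \quad \deg b_\lambda = \{\lambda\}.
\]
Two roots of $f$ are \emph{congruent} if they differ by a nonzero integer.

\begin{theorem}\label{main}
There is an equivalence $\qgr A(f) \equiv \gr(C(f),\Lambda_\fin)$. If $f$ has no congruent roots, then $\gr A(f) \equiv \gr(C(f),\Lambda_\fin)$.
\end{theorem}

The proof in \cite{won} rests on the companion paper \cite{wonpic}, which analyzes the simple modules, their extensions, and the rank one projectives in order to build involutions of $\gr A(f)$. The rings $B$ and $D$ are assembled from these involutions after a compatibility condition is checked. Congruent roots need a separate argument, which uses projective dimensions and compares the projectives of two categories through their structure constants. Ferraro, Gaddis, and Won \cite{FGW} later obtained commutative models for simple generalized Weyl algebras with $f$ of any degree. They reach congruent roots through a translation principle, which moves one root one step at a time and uses maximal orders and the graded Kato--M\"uller theorem. In view of their work, what we offer as new is the proof of Theorem~\ref{main}, and not its generality.

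The idea is as follows. The algebra $A = A(f)$ is the intersection of its localizations $A_x$ and $A_y$, and we consider the modules
\[
P(u) = A_x \cap uA_y, \qquad u \in \kk(z)^\times.
\]
The shifts of $A$ are the $P(u_n)$ with $u_n = x^ny^n$. As $n$ increases, the exponents of the linear factors of $u_n$ trace a monotone path in a box that has one side of length $m_\lambda$ for each $\lambda \in \Lambda$. We use the modules $P(u)$ at the vertices of this box. B\'ezout's identity shows that they are projective, and the edges of the box give the generators $b_\lambda$ of $C(f)$. We need no classification of modules, no autoequivalences, no homological dimensions, and no translation principle. The only result about $A$ that we quote is that it is noetherian.

Several ingredients come from earlier work. Obtaining the equivalence from a bigraded bimodule is del R\'io's method \cite{delrio}, used in both \cite{smith} and \cite{won}. (For $A_1$, Smith already does this without autoequivalences, by starting from the commutative ring and recovering $A_1$ as an endomorphism ring.) The equality $A = A_x \cap A_y$ is well known. When $h$ is a factor of $f$, the module $P(h)$ is the right ideal $hA + xA$ used for translation in \cite[\S 3]{FGW}, following Stafford \cite{stafford}, and its projectivity is deduced there from the coprimality of $h$ and $f/h$. Lemma~\ref{projectives}(1) is an extension of that argument.

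The paper is arranged as follows. Section~\ref{prelims} fixes notation and introduces the modules $P(u)$. Section~\ref{morita} proves the form of Morita's theorem that we use. Section~\ref{proof} contains the proofs of Theorems~\ref{main} and~\ref{wonthm}.

\section{Preliminaries}\label{prelims}

\subsection{Notation}
Modules are right modules unless we say otherwise, and $\Hom$ always denotes degree-preserving homomorphisms. If $C$ is graded by an abelian group $\Gamma$, then $\gr(C,\Gamma)$ is the category of finitely generated graded $C$-modules, and $C\s{\gamma}$ is the free module on one generator of degree $\gamma$.

Put $R = \kk[z]$ and $K = \kk(z)$, and let $\sigma$ be the automorphism $z \mapsto z+1$. For $u,v \in K^\times$, we write $u \mid v$ if $v/u \in R$, and we write $\nu_\lambda(u) \in \ZZ$ for the exponent of $z+\lambda$ in $u$. We call $u$ \emph{monic} if $u = \prod_{\lambda \in \kk} (z+\lambda)^{\nu_\lambda(u)}$.

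\subsection{Generalized Weyl algebras}
Fix $f = (z+\alpha_1)\cdots(z+\alpha_d)$. The \emph{generalized Weyl algebra} $A = A(f)$ has generators $x,y,z$, of degrees $1,-1,0$, and relations
\[
xz = (z+1)x, \qquad yz = (z-1)y, \qquad xy = f, \qquad yx = \sigma^{-1}(f).
\]
It is noetherian \cite[Proposition 1.3]{bav}. The relations show that $A_n = Rx^n$ and $A_{-n} = Ry^n$ for $n \geq 0$. Hence $y \mapsto x^{-1}f$ embeds $A$ in the skew Laurent ring $Q = K[x^{\pm1};\sigma]$, where $x$ and $y$ are both units.

For every $n \in \ZZ$, put $u_n = x^ny^n \in K^\times$. Then
\begin{equation}\label{un}
u_0 = 1, \qquad u_{n+1} = x^n f y^n = \sigma^n(f)\,u_n, \qquad y^{-n} = u_n^{-1}x^n.
\end{equation}

\subsection{The modules $P(u)$}
The subrings $A_x = \bigoplus_{n \in \ZZ} Rx^n$ and $A_y = \bigoplus_{n \in \ZZ} Ry^{n}$ of $Q$ both contain $A$. So for each $u \in K^\times$ we have a graded $R$-$A$-bimodule
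\begin{equation}\label{Pu}
P(u) = A_x \cap uA_y = \bigoplus_{n \in \ZZ} \left(R \cap uu_n^{-1}R\right)x^n.
\end{equation}
Since $u_{-n} \mid 1 \mid u_n$ for $n \geq 0$, we have $P(1) = A$. Multiplying on the left by $x^n$ and using $x^nA_y = u_nA_y$ gives
\[
P(u_n) = x^nA \qquad \text{for all } n \in \ZZ.
\]
This module is free on $x^n$, so $\Hom(P(u_n),M) = M_n$ for every graded module $M$.

If $r \in R \cap vu^{-1}R$, then $rA_x \subseteq A_x$ and $ruA_y \subseteq vA_y$, so $rP(u) \subseteq P(v)$. In particular,
\begin{equation}\label{maps}
u \mid v \quad\Longrightarrow\quad P(v) \subseteq P(u) \ \text{ and } \ (v/u)P(u) \subseteq P(v).
\end{equation}

\section{Equivalences from bigraded bimodules}\label{morita}

The next result is a standard combination of graded Morita theory \cite{delrio} with Gabriel's quotient categories \cite{gabriel}. We include a proof because the rings $C(f)$ need not be noetherian, and we must keep track of finite generation.

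\begin{proposition}\label{moritaprop}
Let $C$ be an algebra graded by an abelian group $\Gamma$, and let $P = \bigoplus_{\gamma \in \Gamma} P_\gamma$ be a direct sum of finitely generated graded projective $A$-modules. Suppose that $P$ is a $C$-$A$-bimodule, and that the left action gives bijections
\[
C_\delta \longrightarrow \Hom(P_\gamma,P_{\gamma+\delta}) \qquad \text{for all } \gamma,\delta \in \Gamma.
\]
Let $H(M) = \bigoplus_{\gamma \in \Gamma}\Hom(P_{-\gamma},M)$, with $C$ acting by precomposition, and let $\TTT$ be the Serre subcategory of all $M \in \gr A$ with $H(M) = 0$. Then $H$ induces an equivalence $(\gr A)/\TTT \equiv \gr(C,\Gamma)$.
\end{proposition}

\begin{proof}
To begin, allow arbitrary graded modules. The functor $H$ is exact and preserves direct sums. Its left adjoint $L$ sends $V$ to the part of $V \otimes_C P$ of $\Gamma$-degree zero. We have $L(C\s{\gamma}) = P_{-\gamma}$, and the hypothesis says that the unit $C\s{\gamma} \to H(P_{-\gamma})$ is an isomorphism. As $HL$ is right exact and preserves direct sums, a free presentation shows that the unit $V \to HL(V)$ is an isomorphism for every $V$. By the triangle identity, $H$ therefore takes each counit $\varepsilon_M\colon LH(M) \to M$ to an isomorphism.

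Both functors preserve finite generation. For $L$, this follows from right exactness and $L(C\s{\gamma}) = P_{-\gamma}$. For $H$, let $M \in \gr A$ and let $M'$ be the sum of the images of all maps $P_\gamma \to M$. Since $A$ is noetherian, $M'$ is a quotient of a finite direct sum of modules $P_\gamma$. So $H(M) = H(M')$ is a quotient of a finitely generated free $C$-module.

Let $\pi\colon \gr A \to (\gr A)/\TTT$ be the quotient functor. Since $H$ is exact and kills $\TTT$, it factors as $\overline{H}\pi$, and $\overline{H}\circ\pi L \cong \Id$ by the first paragraph. For $M \in \gr A$, the kernel and cokernel of $\varepsilon_M$ lie in $\TTT$, so $\pi\varepsilon_M$ is an isomorphism. These isomorphisms are natural on the quotient, because every morphism there is a composite of morphisms $\pi g$ and inverses of such morphisms. Thus $\pi L\circ\overline{H} \cong \Id$.
\end{proof}

\section{Commutative rings for generalized Weyl algebras}\label{proof}

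Let $N \geq 0$ be the largest integer among the differences $\alpha_i - \alpha_j$, where $i = j$ is allowed. Thus $N = 0$ exactly when $f$ has no congruent roots.

\subsection{Vertices}
Fix $\lambda \in \kk$. By \eqref{un},
\begin{equation}\label{jumps}
\nu_\lambda(u_{n+1}) - \nu_\lambda(u_n) = \#\{i \mid \lambda - \alpha_i = n\}.
\end{equation}
So the sequence $(\nu_\lambda(u_n))_{n \in \ZZ}$ is nondecreasing. It takes a least value $\ell_\lambda$ for $n \ll 0$, and its greatest value $\ell_\lambda + m_\lambda$ for $n \gg 0$.

\begin{definition}
A \emph{vertex} is a monic $u \in K^\times$ such that $\nu_\lambda(u) \in \{\ell_\lambda,\ \ell_\lambda + m_\lambda\}$ for all $\lambda \in \kk$.
\end{definition}

\begin{lemma}\label{vertices}
\begin{enumerate}
\item For each $n \in \ZZ$, there is a vertex $u$ with $u_n \mid u \mid u_{n+N}$.
\item If $u$ is a vertex, then $u_n/u$ and $u/u_{-n}$ are coprime polynomials for all $n \gg 0$.
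\end{enumerate}
\end{lemma}

\begin{proof}
(1) For each $\lambda$, either $\nu_\lambda(u_n) = \ell_\lambda$ or $\nu_\lambda(u_{n+N}) = \ell_\lambda + m_\lambda$. Otherwise \eqref{jumps} would give integers $\lambda - \alpha_i < n$ and $\lambda - \alpha_j \geq n+N$, and then $\alpha_i - \alpha_j$ would be an integer greater than $N$. Let $\nu_\lambda(u)$ be $\nu_\lambda(u_n)$ if the first alternative holds, and $\nu_\lambda(u_{n+N})$ if not. Only finitely many of these exponents are nonzero, so they define the required vertex.

(2) We need $\nu_\lambda(u_{-n}) \leq \nu_\lambda(u) \leq \nu_\lambda(u_n)$, with at least one equality, for all $\lambda$ at once. If $\nu_\lambda(u) = 0$, then the term $\nu_\lambda(u_0) = 0$ is the least or the greatest value of the nondecreasing sequence, so the condition holds for every $n \geq 0$. Only finitely many $\lambda$ remain. For each of them the condition holds when $n \gg 0$, since the outer terms are then $\ell_\lambda$ and $\ell_\lambda + m_\lambda$.
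\end{proof}

\subsection{The projective modules at the vertices}

\begin{lemma}\label{projectives}
Let $u$ and $v$ be vertices.
\begin{enumerate}
\item For all $n \gg 0$, the module $P(u)$ is a direct summand of $x^nA \oplus x^{-n}A$. In particular, it is finitely generated and projective.
\item $\Hom(P(u),P(v)) = R \cap vu^{-1}R$, acting by left multiplication.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $p = u_n/u$ and $q = u/u_{-n}$. By Lemma~\ref{vertices}(2), these are polynomials and $ap + bq = 1$ for some $a,b \in R$. By \eqref{maps}, there are homomorphisms
\[
P(u) \longrightarrow P(u_n) \oplus P(u_{-n}) \longrightarrow P(u), \qquad s \mapsto (ps,s), \quad (s,t) \mapsto as + bqt.
\]
Their composite is the identity.

(2) We saw in section~\ref{prelims} that every element of $R \cap vu^{-1}R$ gives a homomorphism. Conversely, let $\varphi\colon P(u) \to P(v)$ be a homomorphism. In degree $n$ it is an $R$-linear map between nonzero $R$-submodules of $Kx^n$, so it is left multiplication by a unique $r_n \in K$. Since $\varphi$ commutes with right multiplication by $x$, all the $r_n$ are equal to a single $r$. For $n \gg 0$ we have $u_{-n} \mid u \mid u_n$, so \eqref{Pu} gives $P(u)_n = Rx^n$ and $P(u)_{-n} = uRy^n$. The same holds for $v$. Degree $n$ now shows that $r \in R$, and degree $-n$ shows that $ru \in vR$.
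\end{proof}

\begin{lemma}\label{kernel}
A module $M \in \gr A$ is finite-dimensional if and only if $\Hom(P(u),M) = 0$ for every vertex $u$. If $N = 0$, these conditions force $M = 0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{projectives}(1), $\Hom(P(u),M)$ is a summand of $M_n \oplus M_{-n}$ for all $n \gg 0$. So it vanishes if $M$ is finite-dimensional.

Conversely, suppose that it vanishes for every vertex. Given $n \in \ZZ$, use Lemma~\ref{vertices}(1) to choose a vertex $u$ with $u_n \mid u \mid u_{n+N}$. Consider the inclusion $P(u_{n+N}) \to P(u_n)$, and the map $P(u_n) \to P(u_{n+N})$ given by left multiplication by $u_{n+N}/u_n$. By \eqref{maps}, both factor through $P(u)$. On the free generators they are
\[
x^{n+N} \mapsto x^n\cdot x^N \qquad\text{and}\qquad x^n \mapsto u_{n+N}\,y^{-n} = x^{n+N}\cdot y^N.
\]
Applying $\Hom(-,M)$ gives $M_nx^N = 0$ and $M_{n+N}y^N = 0$. As $n$ was arbitrary, $M$ is a finitely generated module over the algebra $A/(x^N,y^N)$. This algebra lives in degrees $i$ with $|i| < N$, and each of its components is a cyclic $R$-module killed by the nonzero polynomial $u_N = x^Ny^N$. It is therefore finite-dimensional, and it is zero if $N = 0$.
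\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem~\ref{main}]
Write $C = C(f)$ and $h_\lambda = (z+\lambda)^{m_\lambda}$. Fix a vertex $w$, which exists by Lemma~\ref{vertices}(1). For $J \in \Lambda_\fin$, let $w_J$ be the vertex whose exponents differ from those of $w$ precisely at the $\lambda \in J$. Every vertex has this form, since two rational functions differ in only finitely many exponents. Put
\[
P_J = P(w_J), \qquad P = \bigoplus_{J \in \Lambda_\fin} P_J.
\]

Let $z$ act on $P$ by left multiplication. For $\lambda \in \Lambda$ we have $w_{J\oplus\{\lambda\}} = h_\lambda^{\pm1}w_J$. Using \eqref{maps}, let $b_\lambda$ act by the map $P_J \to P_{J\oplus\{\lambda\}}$ that is left multiplication by $h_\lambda$ if the sign is $+$, and the inclusion if the sign is $-$. For fixed $\lambda$, the sign depends only on whether $\lambda \in J$, and the two possibilities give opposite signs. Hence these operators commute with one another and with $z$, and $b_\lambda^2$ acts as $h_\lambda$. This makes $P$ a $C$-$A$-bimodule.

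The relations of $C$ show that $C_I = Rb_I$, where $b_I = \prod_{\lambda \in I} b_\lambda$. The map $b_I\colon P_J \to P_{J\oplus I}$ is multiplication by the numerator of $w_{J\oplus I}/w_J$ in lowest terms. This numerator freely generates the $R$-module $R \cap w_{J\oplus I}w_J^{-1}R$. By Lemma~\ref{projectives}(2), the map $C_I \to \Hom(P_J,P_{J\oplus I})$ is therefore bijective.

Each $P_J$ is finitely generated and projective by Lemma~\ref{projectives}(1), so Proposition~\ref{moritaprop} gives $(\gr A)/\TTT \equiv \gr(C,\Lambda_\fin)$. By Lemma~\ref{kernel}, $\TTT$ consists of the finite-dimensional modules, and $\TTT = 0$ if $f$ has no congruent roots.
\end{proof}

\subsection{Quadratic polynomials}
It remains to write out $C(f)$ for $f = z(z+\alpha)$.

\begin{proof}[Proof of Theorem~\ref{wonthm}]
If $\alpha$ is an integer, then $\Lambda = \ZZ$ and $m_n = 2$ for all $n \in \ZZ$, so $C(f) = B$. Since $z^2$ has no congruent roots, Theorem~\ref{main} gives (1). For $\alpha > 0$ it gives $\qgr A(f) \equiv \gr(B,\ZZ_\fin)$, and together with (1) this is (3).

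If $\alpha \notin \ZZ$, then $f$ has no congruent roots, $\Lambda = \ZZ \sqcup (\ZZ+\alpha)$, and $m_\lambda = 1$ for all $\lambda \in \Lambda$. Thus $\Lambda_\fin \cong \ZZ_\fin\times\ZZ_\fin$. With $c_n = b_n$ and $d_n = b_{n+\alpha}$, the relations of $C(f)$ read $c_n^2 = z+n$ and $d_n^2 = z+n+\alpha$. Eliminating $z = c_0^2$ identifies $C(f)$ with $D$ as a graded ring, and Theorem~\ref{main} gives (2).
\end{proof}

\end{document}
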